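\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{problem}{Problem}

\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\G}{\mathcal G}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}

\begin{document}

\title[Recognizing continua by four open sets]{Recognizing chainable, tree-like, and circle-like continua by four open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Banakh, Koszto{\l}owicz and Turek that covers by four open sets suffice to decide whether a Hausdorff continuum is chainable, tree-like or circle-like. The proof works directly with covers. It needs no reduction to the metrizable case and no theory of irreducible or indecomposable continua.
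\end{abstract}

\maketitle

\section{Main results}

The subject of this note is an analogue, for three classes of continua, of the following classical test for covering dimension (see \cite{Hem} or \cite[\S1.6]{En}).

\begin{theorem}[Hemmingsen]\label{hemming}
Let $X$ be a compact Hausdorff space. If every open cover of $X$ with at most three members has an open refinement of order $\le 2$, then so does every open cover of $X$, that is, $\dim X\le1$.
\end{theorem}

Here a \emph{refinement} of a cover $\U$ is a cover whose members are subsets of members of $\U$, and a cover has \emph{order} $\le2$ if no three of its members share a point. Continua are compact, connected and Hausdorff, and need not be metrizable.

We keep the terminology of \cite{BKT}. A family of distinct sets $U_1,\dots,U_n$, suitably numbered, is
\begin{itemize}
\item \emph{chain-like} if $U_i$ meets $U_j$ exactly when $|i-j|\le1$;
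\item \emph{circle-like} if $U_i$ meets $U_j$ exactly when $|i-j|\le1$ or $\{i,j\}=\{1,n\}$.
\end{itemize}
A family is \emph{tree-like} if none of its subfamilies with three or more members is circle-like. In particular, chain-like families are tree-like. A continuum is \emph{chainable}, \emph{tree-like} or \emph{circle-like} if all its open covers have open refinements of the corresponding type.

Our aim is a simple proof of the main result of \cite{BKT}. Its chainable and tree-like cases had been stated without proof in \cite{BB}.

\begin{theorem}[Banakh, Koszto{\l}owicz, Turek]\label{main}
For a continuum $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is chainable (resp. tree-like, circle-like);
\item every open cover of $X$ with at most four members has a chain-like (resp. tree-like, circle-like) open refinement.
\end{enumerate}
\end{theorem}

We deduce it from two statements about covers. The first replaces an arbitrary cover by a single test cover with four members.

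\begin{theorem}\label{test}
For every open cover $\U$ of a continuum $X$ with $\dim X\le1$ there is an open cover $\G$ of $X$ with at most four members such that
\begin{enumerate}
\item[(a)] every tree-like open refinement of $\G$ is itself a refinement of $\U$;
\item[(b)] if $\G$ has a circle-like open refinement, then $\U$ has an open refinement that is chain-like or circle-like.
\end{enumerate}
\end{theorem}

The second disposes of the chain-like alternative in (b).

\begin{theorem}\label{closing}
Let $X$ be a continuum in which every open cover with at most four members has a circle-like open refinement. Then every chain-like open cover of $X$ has a circle-like open refinement.
\end{theorem}

Besides Theorem~\ref{hemming}, the proofs use only Tietze's theorem and basic consequences of normality.

The proof in \cite{BKT}, the only earlier one known to us, maps $X$ onto a graph, deforms this graph to one of degree $\le3$, colors it, and builds an auxiliary continuum inside a product. It then analyzes locally injective maps onto tree-like continua and onto the circle. The circle-like case further requires a factorization theorem proved by inverse spectra, facts on irreducible continua, and Burgess's theorem \cite{Bur} on chainable continua that are circle-like.

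We owe to \cite{BKT} the two ideas behind Theorem~\ref{test}: to merge the color classes of a 4-coloring in which nearby sets have different colors, and to cut a refinement of the merged cover back into pieces. Here the coloring is given by a formula, and the pieces are handled in a combinatorial graph. Part (a) then comes down to the familiar fact that an immersion of a connected graph into a tree is injective (cf. \cite{St}), whose counterparts for continua are due to Ma\'ckowiak \cite{Mac} and Heath \cite{Heath}. The main new step is the direct proof of Theorem~\ref{closing}. As in the last step of \cite{BKT}, a circle is used to split the middle of a chainable continuum in two. We do this once for each link of a given chain and combine the splittings, which replaces all the additional machinery of the circle-like case.

The same test cover also gives the more general Theorems~3 and~4 of \cite{BKT}, which we do not need for Theorem~\ref{main}. A continuous map $g\colon X\to Y$ is a \emph{$\U$-map} if the preimage of some open cover of $Y$ refines $\U$.

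\begin{theorem}[Banakh, Koszto{\l}owicz, Turek]\label{maps}
Let $\mathsf K$ be a class of continua of dimension $\le1$. Suppose that a continuum $X$ admits a $\G$-map onto a member of $\mathsf K$ for every open cover $\G$ with at most four members. Then for every open cover $\U$ of $X$ there is a $\U$-map of $X$ onto a continuum $Z$ that has a locally injective continuous map onto a member of $\mathsf K$. If all members of $\mathsf K$ are tree-like, one can take $Z\in\mathsf K$.
\end{theorem}

\section{Proof of Theorem~\ref{test}}\label{s:test}

The \emph{nerve} of a cover is the graph whose vertices are its non-empty members, two distinct members being adjacent when they meet. The nerve of a tree-like cover has no cycles, because a shortest cycle would be a circle-like subfamily. In the nerve of a circle-like cover all degrees are $\le2$.

We begin with the coloring.

\begin{lemma}\label{coloring}
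Let $\U$ be an open cover of a compact Hausdorff space $X$ with $\dim X\le1$. Then $\U$ has a finite open refinement $\V=\V_0\cup\V_1\cup\V_2\cup\V_3$ such that each member of $\V$ meets at most one member of each $\V_c$.
\end{lemma}

\begin{proof}
Take an open refinement $\{U_1,\dots,U_n\}$ of $\U$ of order $\le2$, and closed sets $F_i\subseteq U_i$ that cover $X$. Put $A_i=X\setminus\bigcup_{j\ne i}F_j\subseteq F_i$. For $i\ne j$ choose an open set $B_{ij}=B_{ji}$ with
$$F_i\cap F_j\subseteq B_{ij}\subseteq\overline{B_{ij}}\subseteq U_i\cap U_j.$$
The open sets $A_i$ and $B_{ij}$ cover $X$, and the $A_i$ are pairwise disjoint. As the order is $\le 2$, the sets $\overline{B_{ij}}$, $i<j$, are pairwise disjoint, and $B_{ij}$ misses $A_k$ for $k\notin\{i,j\}$.

By Tietze's theorem there are continuous functions $h_i\colon X\to\IR$ such that
$$h_i=3j\ \text{ on $B_{ij}$ for $j<i$},\qquad h_i=3j+1\ \text{ on $B_{ij}$ for $j>i$}.$$
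Cover $A_i$ by the open slices
$$A_{i,t}=\{x\in A_i:|h_i(x)-t|<1\},\qquad t\in\IZ,$$
of which only finitely many are non-empty. For $c=0,1,2$ let $\V_c$ consist of the non-empty slices $A_{i,t}$ with $t\equiv c\pmod 3$, and let $\V_3$ consist of the non-empty sets $B_{ij}$.

A slice $A_{i,t}$ can meet only $A_{i,t-1}$, $A_{i,t}$, $A_{i,t+1}$ and the set $B_{ij}$ with $j=\lfloor t/3\rfloor$. A set $B_{ij}$ with $i<j$ can meet only $A_{j,3i}$, $A_{i,3j+1}$ and itself. Neither list uses a color $c$ twice.
\end{proof}

Now let $X$ and $\U$ be as in Theorem~\ref{test}, and take $\V$ from Lemma~\ref{coloring}. The test cover is
$$\G=\{G_0,G_1,G_2,G_3\},\qquad\text{where } G_c=\textstyle\bigcup\V_c.$$

Let $\W$ be an open refinement of $\G$. For each $W\in\W$ fix a color $c(W)$ with $W\subseteq G_{c(W)}$. Consider the graph $H$ whose vertices are the pairs $(W,V)$ with $W\in\W$, $V\in\V_{c(W)}$ and $W\cap V\ne\emptyset$. We call $W\cap V$ the \emph{piece} of $(W,V)$, and join two distinct vertices when their pieces meet. The pieces form an open refinement of $\U$. Since $X$ is connected, so is $H$. Put $\pi(W,V)=W$.

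\begin{claim}\label{immersion}
The map $\pi$ is injective on the set formed by any vertex of $H$ and its neighbors. Consequently, it sends distinct neighbors of a vertex $v$ to distinct neighbors of $\pi(v)$ in the nerve of $\W$.
\end{claim}

\begin{proof}
If the pieces of $(W',V')$ and $(W',V'')$ both meet the piece of $(W,V)$, then $V$ meets both $V'$ and $V''$. These two sets belong to $\V_{c(W')}$, so $V'=V''$.
\end{proof}

(a) Let $\W$ be tree-like. By Claim~\ref{immersion}, $\pi$ takes a simple path joining two distinct vertices of $H$ to a walk that never goes straight back along an edge. In a graph without cycles such a walk has distinct ends. So $\pi$ is injective. This means that each non-empty $W\in\W$ meets only one member of $\V_{c(W)}$, and therefore lies in it. Hence $\W$ refines $\U$.

(b) Let $\W$ be circle-like. By Claim~\ref{immersion}, all degrees in $H$ are $\le2$. The nerve of the cover by pieces is finite and connected, and is isomorphic to a subgraph of $H$ (choose one vertex for each piece). So it is a path or a cycle, and the pieces form a chain-like or circle-like refinement of $\U$. \qed

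\section{Proof of Theorem~\ref{closing}}

Let $C_0,\dots,C_m$ be a chain-like open cover of $X$. We keep deleting an end set as long as it is contained in its neighbor. If at most two sets remain, the cover is circle-like by definition. So we may assume that $m\ge2$ and that there are points $p\in C_0\setminus C_1$ and $q\in C_m\setminus C_{m-1}$. Put $M=X\setminus(C_0\cup C_m)$, and for $0\le i<m$ put
$$L_i=C_0\cup\dots\cup C_i,\quad R_i=C_{i+1}\cup\dots\cup C_m,\quad E_i=L_i\cap R_i=C_i\cap C_{i+1}.$$

It suffices to find disjoint open sets $P,Q$ that together cover $M$, each of which meets every $E_i$. Indeed, then
$$C_0,\ P\cap C_1,\ \dots,\ P\cap C_{m-1},\ C_m,\ Q\cap C_{m-1},\ \dots,\ Q\cap C_1$$
is an open cover in which two sets meet exactly when they are cyclically consecutive, and it refines the given chain. We first treat one $E_i$ at a time.

\begin{claim}\label{onelevel}
For each $i<m$ there are disjoint open sets $P_i,Q_i$ that together cover $M$ and both meet $E_i$.
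\end{claim}

\begin{proof}
Take a circle-like open refinement $\W$ of the cover
$$\{C_0,\ \ C_1\cup\dots\cup C_i,\ \ C_{i+1}\cup\dots\cup C_{m-1},\ \ C_m\},$$
omitting empty unions. Choose $W_p,W_q\in\W$ with $p\in W_p$ and $q\in W_q$. Then $W_p\subseteq C_0$ and $W_q\subseteq C_m$, so these two sets are disjoint. Removing them from the cycle $\W$ leaves two non-empty arcs. Let $P_i$ and $Q_i$ be the unions of the sets in these arcs. They are disjoint and cover $M$.

Every member of $\W$ lies in $L_i$ or in $R_i$, and $W_p\subseteq L_i$, $W_q\subseteq R_i$. Hence, going from $W_p$ to $W_q$ through either arc, we find two consecutive sets of which the first lies in $L_i$ and the second in $R_i$. Their intersection is a non-empty subset of $E_i$, and at least one of them belongs to the arc.
\end{proof}

Let $\mathcal S$ be the family of all sets $S_0\cap\dots\cap S_{m-1}$ with $S_i\in\{P_i,Q_i\}$. Its members are open and pairwise disjoint, and they cover $M$. The next claim is a finite version of the cut wire theorem \cite[5.2]{Nad}.

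\begin{claim}\label{crossing}
Some $S\in\mathcal S$ meets every $E_i$.
\end{claim}

\begin{proof}
Suppose that each $S\in\mathcal S$ misses some $E_{i(S)}$. The non-empty open sets
$$L=C_0\cup\bigcup_{S\in\mathcal S}(S\cap L_{i(S)}),\qquad R=C_m\cup\bigcup_{S\in\mathcal S}(S\cap R_{i(S)})$$
cover the connected space $X$, so they have a common point $x$. As $C_0\cap C_m=\emptyset$, this point lies in some $S\in\mathcal S$, which is unique. Since $C_0\subseteq L_{i(S)}$ and $C_m\subseteq R_{i(S)}$, we get $x\in S\cap L_{i(S)}\cap R_{i(S)}=S\cap E_{i(S)}$, a contradiction.
\end{proof}

Interchanging $P_i$ and $Q_i$ where necessary, we may assume that the set given by Claim~\ref{crossing} is $Q=\bigcap_{i<m}Q_i$. Put $P=\bigcup_{i<m}P_i$. Then $P$ and $Q$ are disjoint open sets covering $M$, and $P$ meets every $E_i$ by Claim~\ref{onelevel}. \qed

\section{Proof of Theorem~\ref{main}}

Only (2)$\Rightarrow$(1) needs proof. Assume (2), in any of its three forms.

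First we check that $\dim X\le1$. Tree-like covers have order $\le2$, and so do circle-like covers with at least four members. By Theorem~\ref{hemming}, it is enough to find an open refinement of order $\le 2$ for an open cover $\{U_1,U_2,U_3\}$. We may assume that this cover has no proper subcover and that there is a point $z\in U_1\cap U_2\cap U_3$, since otherwise there is nothing to prove. Each member of the open cover
$$\{U_1\setminus\{z\},\ \ U_2\setminus\{z\},\ \ U_3\setminus\{z\},\ \ U_1\cap U_2\cap U_3\}$$
contains a point that lies in no other member. So its refinement provided by (2) has at least four members, and hence has order $\le2$.

Now let $\U$ be any open cover of $X$, and apply (2) to the cover $\G$ of Theorem~\ref{test}. In the chainable and tree-like cases, the resulting refinement of $\G$ refines $\U$ by Theorem~\ref{test}(a). In the circle-like case, Theorem~\ref{test}(b) gives an open refinement of $\U$ that is circle-like or chain-like, and a chain-like one has a circle-like open refinement by Theorem~\ref{closing}. \qed

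\section{Proof of Theorem~\ref{maps}}

Pulling back covers of order $\le2$ from members of $\mathsf K$ and applying Theorem~\ref{hemming}, we get $\dim X\le1$. Given $\U$, take $\V$ and $\G$ as in Section~\ref{s:test}. Let $g$ be a $\G$-map of $X$ onto some $Y\in\mathsf K$, and let $\mathcal O$ be an open cover of $Y$ such that $g^{-1}(\mathcal O)$ refines $\G$.

If $Y$ is tree-like, we can choose $\mathcal O$ tree-like. Then $g^{-1}(\mathcal O)$ is tree-like, so it refines $\U$ by Theorem~\ref{test}(a). Thus $g$ is a $\U$-map and $Z=Y$ works.

In general, write $x\sim x'$ if $g(x)=g(x')$ and some member of $\V$ contains both points. For each $O\in\mathcal O$ fix $c$ with $g^{-1}(O)\subseteq G_c$. By Lemma~\ref{coloring}, the open pieces $g^{-1}(O)\cap V$, $V\in\V_c$, partition $g^{-1}(O)$, and two points of $g^{-1}(O)$ lie in a common member of $\V$ exactly when they lie in the same piece. Hence $\sim$ is an equivalence relation, and each piece is a union of equivalence classes.

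Let $Z$ be the quotient space and $\bar g\colon Z\to Y$ the map induced by $g$. The images of the pieces form an open cover of $Z$. It shows that $X\to Z$ is a $\U$-map, and $\bar g$ is injective on each of its members. Two distinct points of $Z$ either have different images under $\bar g$ or lie in the images of two disjoint pieces. So $Z$ is Hausdorff, and hence is a continuum. \qed

\section{Open Problems}

The argument above does not settle the problems raised in \cite{BKT}. The one closest to it is the following.

\begin{problem}[\cite{BKT}]
Can one take $Z\in\mathsf K$ in Theorem~\ref{maps} when the only member of $\mathsf K$ is the figure eight?
\end{problem}

\end{document}
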